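# Plane-wave yrast states and persistent currents in a miscible two-component Bose gas at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a plane-wave state is a mean-field yrast state of a miscible two-component Bose gas on a ring, for arbitrary interaction asymmetry. By bounding the energy functional over all wave functions, we show that the answer is set by the lower speed of sound and by rational approximations to the concentration. We first obtain explicit conditions valid at any coupling. We then derive formulas for the critical curves and for the entire yrast spectrum which are asymptotically exact at strong coupling, with controlled errors. For almost every concentration, the number of plane-wave yrast states per period grows with the coupling $\gamma$ as $\gamma^{1/6+o(1)}$, whereas the perturbative criterion admits at least of order $\gamma^{1/2}$. Consequences for persistent currents and branch crossings are discussed.

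## I. Introduction

Long-lived superflow has been observed in toroidal condensates with one component [1] and with two [2]. Bloch [3] related such currents to local minima of the yrast spectrum, the lowest energy at a given angular momentum $l$ per particle. For two species $A$ and $B$ of equal mass on a ring, this spectrum has the form [4,5]

$$\bar E_0(l)=\bar E_{\rm int}+l^2+e(l),\tag{1}$$

where $\bar E_{\rm int}$ is the interaction energy of the uniform gas and $e(l)$ is even with period 1.

When all interaction strengths are equal, the mean-field spectrum has cusps at which the yrast state is a pair of plane waves $(\phi_\mu,\phi_{\mu+k})$ [6]. Wu *et al.* [7] studied these states for unequal interactions by expanding the energy to second order. They found the conditions for a local minimum, and proposed that a plane wave is an yrast state when a certain quartic has a positive discriminant. The passage from local to global minima was an assumption.

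Later work showed that the miscible gas behaves differently. Roussou *et al.* [8] constructed candidate yrast states by boosting the two species separately, and noted the role of number theory. Tang *et al.* [9] computed critical curves for $k=2,3,4$ numerically. When the intraspecies repulsion dominates, they found branch crossings, large departures from the discriminant criterion, and asymptotes at rational concentrations. They also argued that for concentration $p/q$ every $k\le q/2$ eventually gives an yrast state. These works do not provide an analytic condition to replace the one that fails.

We derive such a condition here. Let $x_A$ and $x_B$ be the concentrations, let $\|y\|$ be the distance from $y$ to the nearest integer, and define

$$V_k=x_Ax_B\max_{1\le j<2k}\frac{j(2k-j)}{\|jx_B\|}.\tag{2}$$

Lowering the winding difference from $k$ to $k-j$ releases the kinetic energy $x_Ax_Bj(2k-j)$, but leaves an angular momentum $\|jx_B\|$ to be carried by a density wave. This suggests that the plane wave becomes an yrast state when the lower speed of sound $c$ reaches $V_k$. We prove that this is asymptotically exact and find the leading correction. The main task is to exclude all other competitors, including states far from any plane wave.

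The paper proceeds as follows. Section II gives global bounds on the energy and the resulting conditions at arbitrary coupling. Section III contains the main result, Eqs. (24) and (25), and its dependence on the concentration. In Sec. IV we compare with the perturbative theory and discuss persistent currents. Section V is a summary, and two estimates are proved in the Appendix.

## II. Global bounds on the energy functional

We use the model and units of Ref. [7]. With $\langle\cdot\rangle$ the average over the ring, we normalize the wave functions by $\langle|\psi_s|^2\rangle=1$, so that $\phi_\mu=e^{i\mu\theta}$. Writing $\rho_s=|\psi_s|^2=1+\eta_s$, the Gross-Pitaevskii energy measured from $\bar E_{\rm int}$ is

$$\mathcal E=\sum_s x_s\langle|\psi_s'|^2\rangle+W,\qquad W=\frac12\sum_{ss'}x_sx_{s'}\gamma_{ss'}\langle\eta_s\eta_{s'}\rangle .\tag{3}$$

The angular momentum is $l=\sum_s x_sl_s$ with $l_s=-i\langle\psi_s^*\psi_s'\rangle$. Thus $e(l)$ is the minimum of $\mathcal E-l^2$ over periodic $H^1$ functions with this value of $l$. We abbreviate $x=x_B$, $X=x_Ax_B$ and $x_0=\min(x_A,x_B)>0$.

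The gas is assumed miscible, meaning that the matrix $\Gamma_{ss'}=\sqrt{x_sx_{s'}}\,\gamma_{ss'}$ has eigenvalues $0<\lambda\le\lambda_+$. The lower speed of sound is $c=\sqrt{2\lambda}$, that is,

$$c^2=x_A\gamma_{AA}+x_B\gamma_{BB}-\sqrt{(x_A\gamma_{AA}-x_B\gamma_{BB})^2+4X\gamma_{AB}^2}.\tag{4}$$

In particular,

$$W\ge\frac{c^2}{4}\sum_sx_s\langle\eta_s^2\rangle.\tag{5}$$

We write a unit eigenvector for $\lambda$ as $(\sqrt{x_s}\,u_s)$, with its sign chosen so that $\sigma=\sum_sx_su_s^3\ge0$. When the coupling is varied, we set $\gamma_{ss'}=\gamma\hat\gamma_{ss'}$ with $\hat\gamma_{ss'}$ fixed, so that $c\propto\gamma^{1/2}$.

### A. Dependence on the winding numbers

Let $T_s=\langle|\psi_s'-il_s\psi_s|^2\rangle$ and $G=\sum_sx_sT_s+W\ge0$. Then

$$\mathcal E-l^2=G+X(l_B-l_A)^2.\tag{6}$$

Following Ref. [8], we boost the species separately, $\psi_s=e^{in_s\theta}\chi_s$. Let $d_s=l_s-n_s$ be the angular momentum of $\chi_s$, and put $m=n_B-n_A$ and $\delta=\sum_sx_sd_s$. Then $l=n_A+mx+\delta$ and

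$$\mathcal E[\psi]-l^2=Xm^2+\mathcal E[\chi]-\delta^2+2Xm(d_B-d_A).\tag{7}$$

We will also use

$$X|d_B-d_A|\le D\equiv\sum_sx_s|d_s|.\tag{8}$$

The states with the same angular momentum as $(\phi_\mu,\phi_{\mu+k})$ are the boosts, with $m=k$, of the states $\chi$ with $\delta=0$. Complex conjugation reverses $d_B-d_A$ and preserves $\mathcal E$. Equation (7) therefore shows that this plane wave is an yrast state if and only if

$$|k|\le K\equiv\inf_{\delta=0,\ d_A\ne d_B}\frac{\mathcal E[\chi]}{2X|d_B-d_A|}.\tag{9}$$

For $|k|<K$ it is the only yrast state at its angular momentum, up to constant phases, since $\mathcal E[\chi]$ vanishes only for constant $\chi$.

The plane-wave yrast states thus fill an interval $|k|\le k_{\max}=\lfloor K\rfloor$. Since $W\ge0$ is proportional to $\gamma$, each $k$ is an yrast state on a closed half-line $\gamma\ge\gamma_k$, possibly empty. We denote the corresponding critical sound speed by $c_k$. From now on we take $k\ge1$ and refer to "the plane wave $k$". It is an yrast state precisely when $e(kx)=Xk^2$.

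### B. Lower bound

The following argument adapts the pointwise estimates used for dark solitons on the line [10]. Suppose first that $\psi_s=re^{i\varphi}$ has no zeros and has winding number $n$. Then

$$T_s=\langle r'^2+r^2(\varphi'-l_s)^2\rangle,\qquad l_s-n=\langle\eta_s(\varphi'-l_s)\rangle .$$

Completing the square gives, for any $v\ge0$,

$$T_s\ge v|l_s-n|+\Big\langle r'^2-\frac{v^2\eta_s^2}{4r^2}\Big\rangle.\tag{10}$$

If $\psi_s$ has zeros, we use instead $T_s\ge\langle r'^2\rangle$, which is the case $v=0$.

A periodic function crosses every interval in its range at least twice. Hence, for $F\ge0$ and any two values $r_1<r_2$ of $r$,

$$\langle|r'|F(r)\rangle\ge\frac1\pi\int_{r_1}^{r_2}F(r)\,dr.\tag{11}$$

Let $\min r=\cos\alpha$ with $0\le\alpha\le\pi/2$, and choose $v=c\cos\alpha$. Since $r$ takes the value 1, Eqs. (10) and (11) and the arithmetic-geometric mean inequality give

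$$\begin{aligned}T_s+\frac{c^2}4\langle\eta_s^2\rangle&\ge c\|l_s\|\cos\alpha+\frac c\pi\int_{\cos\alpha}^1(1-r^2)\sqrt{1-\frac{\cos^2\alpha}{r^2}}\,dr\\&=c\|l_s\|\cos\alpha+\frac c\pi\Big(\sin\alpha-\alpha\cos\alpha-\frac{\sin^3\alpha}{3}\Big).\end{aligned}\tag{12}$$

The last expression is affine in $\|l_s\|\in[0,\tfrac12]$ and nonnegative at $\|l_s\|=0$. At $\|l_s\|=\tfrac12$ its derivative with respect to $\alpha$ is

$$-\frac c\pi\sin\alpha\Big(\frac\pi2-\alpha+\sin\alpha\cos\alpha\Big)\le0,$$

so there it is at least $2c/3\pi$, its value at $\alpha=\pi/2$. It is therefore always at least $(4c/3\pi)\|l_s\|$.

For an arbitrary state, we now take $n_s$ to be an integer nearest to $l_s$. Then $|\delta|=\|l-mx\|\le D$, and Eqs. (5), (6) and (8) yield

$$G\ge\frac{4c}{3\pi}D,\qquad \mathcal E-l^2\ge Xm^2+G-2|m|D.\tag{13}$$

### C. Upper bound

Given $l$ and any integer $m$, choose $n_A$ so that $|\delta|=\|l-mx\|$. For a real periodic function $f$ with zero mean and $1+u_sf>0$, consider

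$$\chi_s=\sqrt{1+u_sf}\,\exp\Big(i\beta u_s\int_0^\theta f\Big),\qquad\beta\langle f^2\rangle=\delta.\tag{14}$$

This state has $d_s=u_s^2\delta$, so that $D=|\delta|$, and

$$\mathcal E[\chi]=\sum_sx_su_s^2\Big\langle\frac{f'^2}{4(1+u_sf)}\Big\rangle+\Big(\beta^2+\frac{c^2}4\Big)\langle f^2\rangle+\beta^2\sigma\langle f^3\rangle.\tag{15}$$

By Eqs. (7) and (8),

$$e(l)\le Xm^2+\mathcal E[\chi]+2|m||\delta|.\tag{16}$$

Let $\bar c=\max(c,2/x_0)$, and take $f=a\cos\theta$ and $2|\beta|=\sqrt{\bar c^2+2}$. Then $u_s^2a^2<4|\delta|/(x_0\bar c)\le1$, as required. The first term of Eq. (15) equals $\frac14\sum_sx_s(1-\sqrt{1-u_s^2a^2})$, which is at most $\langle f^2\rangle/2$. Consequently,

$$\mathcal E[\chi]\le\sqrt{\bar c^2+2}\;|\delta|.\tag{17}$$

### D. Critical conditions at arbitrary coupling

Suppose that some state at $l=kx$ has $\mathcal E-l^2<Xk^2$. Equation (6) gives $|l_B-l_A|<k$, and hence $|m|\le k$. Equation (13) then implies

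$$X(k^2-m^2)>\Big(\frac{4c}{3\pi}-2k\Big)D,\qquad D\ge\|(k-m)x\|.$$

With $j=k-m$ we have $k^2-m^2=j(2k-j)$, so this is impossible if $4c/3\pi-2k\ge V_k$. In the other direction, we apply Eqs. (16) and (17) with $m=k-j$, where $j$ attains the maximum in Eq. (2). We conclude that, for every miscible gas,

$$\text{the plane wave }k\text{ is an yrast state if}\quad c\ge\tfrac{3\pi}4(V_k+2k),\tag{18}$$

$$\text{and is not an yrast state if}\quad\sqrt{\bar c^2+2}<V_k-2k.\tag{19}$$

For $x=p/q$ in lowest terms, $V_k$ is infinite when $k>q/2$, and $V_k\le Xk^2q$ otherwise. The yrast plane waves are therefore exactly those with $|k|\le q/2$ once

$$c\ge\frac{3\pi}{4}\Big(\frac{Xq^3}{4}+q\Big).$$

This proves, with an explicit threshold, the behaviour argued for in the Appendix of Ref. [7] and in Ref. [9].

For any $x$, Dirichlet's theorem [11] supplies $j\le k$ with $\|jx\|\le1/(k+1)$. Since $j(2k-j)\ge2k-1$,

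$$V_k\ge2Xk^2.\tag{20}$$

It follows from Eq. (19) that $k_{\max}=O(\gamma^{1/4})$ at every concentration.

## III. Critical conditions at strong coupling

### A. General theory

We now remove the factor $3\pi/4$ between Eqs. (18) and (19). We assume that $c\ge2/x_0$ and that $\lambda_+\ge(1+g)\lambda$ for some $g>0$. The second condition holds whenever $\gamma_{AB}\ne0$. The letter $C$ denotes constants that depend only on positive lower bounds for $x_0$ and $g$.

At strong coupling, a small angular momentum is carried most cheaply by a shallow soliton of the lower sound mode. Such solitons are of Korteweg-de Vries type [10]. Their energy is described by $c\,w(|\delta|)$, where

$$w(t)=\frac{t}{1+bt^{2/3}},\qquad b=\frac3{10}\Big(\frac{3\pi\sigma^2}{2}\Big)^{2/3}.$$

Note that $t/C\le w(t)\le t$ for $0\le t\le\frac12$. In the Appendix we prove that every state, with $n_s$ nearest to $l_s$, satisfies

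$$G\ge c\,w(|\delta|)\big(1-C|\delta|^{4/3}\big).\tag{21}$$

We also show that, for every $|\delta|\le\frac12$, some state of the form (14) satisfies

$$\mathcal E[\chi]\le c\,w(|\delta|)\big(1+C|\delta|^{4/3}+C/c\big).\tag{22}$$

For $Y\ge1$, define

$$\varepsilon(Y)=C\Big[\Big(\frac{Y^2}{c}\Big)^{4/3}+\frac Yc\Big].$$

Consider any state with $\mathcal E-l^2\le XY^2$. Equation (6) gives $G\le XY^2$ and $|m|\le Y+1\le2Y$. Equation (13) then gives $|\delta|\le CY^2/c$ and $2|m|D\le3\pi YG/c$. Combining these with Eq. (21), we find, when $\varepsilon(Y)<1$,

$$\mathcal E-l^2\ge Xm^2+[1-\varepsilon(Y)]\,c\,w(\|l-mx\|).\tag{23a}$$

Conversely, let $m$ be any integer with $|m|\le Y$ and $c\,w(\|l-mx\|)\le XY^2$. Equations (16) and (22) give

$$e(l)\le Xm^2+[1+\varepsilon(Y)]\,c\,w(\|l-mx\|).\tag{23b}$$

These two inequalities determine the spectrum. Define

$$e_*(l)=\min_{m\in\mathbb Z}\big[Xm^2+c\,w(\|l-mx\|)\big],$$

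and take $Y^2=\max(1,e_*/X)$. We apply Eq. (23b) to the minimizing $m$ and, if $e\le e_*$, Eq. (23a) to an yrast state. If $\varepsilon(Y)\ge1$, the bound $e\ge0$ replaces the latter. The result is

$$\boxed{\;|e(l)-e_*(l)|\le C\,e_*(l)\Big[\Big(\frac{e_*(l)}c\Big)^{4/3}+\frac{1+\sqrt{e_*(l)}}{c}\Big]\quad\text{for all }l.\;}\tag{24}$$

For irrational $x$ the points $mx$ are dense modulo 1, so $\max_le_*(l)/c\to0$ as $\gamma\to\infty$. The relative error then vanishes uniformly in $l$.

To obtain the critical condition, let $V_k^*$ be defined by Eq. (2) with $\|jx\|$ replaced by $w(\|jx\|)$. We set $l=kx$ and $Y=k$.

If a state lies below the plane wave and $\varepsilon(k)<1$, Eq. (23a) forces $|m|<k$ and $[1-\varepsilon(k)]c<V_k^*$. If instead $[1+\varepsilon(k)]c<V_k^*$, some $j$ satisfies

$$[1+\varepsilon(k)]\,c\,w(\|jx\|)<Xj(2k-j)\le Xk^2,$$

and Eq. (23b) with $m=k-j$ gives $e(kx)<Xk^2$. We have thus proved that

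$$\boxed{\;\begin{aligned}&\text{the plane wave }k\text{ is an yrast state if}&&[1-\varepsilon(k)]\,c\ge V_k^*,\\&\text{and is not an yrast state if}&&[1+\varepsilon(k)]\,c<V_k^*.\end{aligned}\;}\tag{25}$$

In particular, once $V_k^*/k^2$ is sufficiently large, the critical curve is

$$c_k=V_k^*\Big[1+O\Big((k^2/V_k^*)^{4/3}+k/V_k^*\Big)\Big].\tag{26}$$

The condition can also be solved for $k$. The inequality $c\ge V_k^*$ is equivalent to $k\le K_*$, where

$$K_*=\min_{j\ge1}\Big[\frac j2+\frac{c\,w(\|jx\|)}{2Xj}\Big].\tag{27}$$

Multiplying $c$ by $1\pm\varepsilon$ changes $K_*$ by at most the same factor. Put $\varepsilon_*=\varepsilon(4K_*)$ and suppose that $\varepsilon_*<1$. Since $K_*\ge\frac12$, the first integer above $(1+\varepsilon_*)K_*$ is at most $4K_*$. Equations (9) and (25) therefore give

$$\lfloor(1-\varepsilon_*)K_*\rfloor\le k_{\max}\le(1+\varepsilon_*)K_*.\tag{28}$$

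### B. Dependence on the concentration

In the rest of the paper we fix $\hat\gamma_{ss'}$ with $\hat\gamma_{AB}\neq0$.

**Case 1: $x$ near a rational number.** Fix $k$, and let $x$ approach a reduced fraction $p/j\in(0,1)$ with $j<2k$. This $j$ eventually attains the maximum in $V_k^*$, and Eq. (26) becomes

$$c_k=\frac{X(2k-j)}{|x-p/j|}\Big(1+b\,|jx-p|^{2/3}\Big)+O(1).\tag{29}$$

This gives the shape of the critical curves along every asymptote, including those found numerically in Ref. [9]. In particular, $\gamma_k$ diverges as $|x-p/j|^{-2}$.

**Case 2: $x$ irrational.** For any $t>0$, every sufficiently long block of consecutive integers contains a $j$ with $\|jx\|<t$. Choosing the block next to $k$ shows that $V_k/k^2\to\infty$. The maximizing $j$ in $V_k^*$ then has $\|jx\|\to0$, so $V_k^*/V_k\to1$. Equation (26) gives

$$\lim_{k\to\infty}\frac{c_k}{V_k}=1\qquad\text{for every irrational }x.\tag{30}$$

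Suppose further that, for each $\tau>0$, there is an $a_\tau>0$ such that $\|jx\|\ge a_\tau j^{-1-\tau}$ for all $j\ge1$. This holds for almost every $x$ [11] and for every irrational algebraic $x$ [12]. It implies $V_k=O(k^{3+\tau})$.

On the other hand, the integer $j\le k$ from Dirichlet's theorem must satisfy $j\ge(a_\tau k)^{1/(1+\tau)}$, and it gives $V_k\ge Xjk^2$. Hence $V_k=k^{3+o(1)}$ and $K_*=c^{1/3+o(1)}$, so that

$$\gamma_k=k^{6+o(1)},\qquad k_{\max}=\gamma^{1/6+o(1)},\qquad\varepsilon_*K_*=\gamma^{-1/18+o(1)}.\tag{31}$$

The last relation shows that the width of the window in Eq. (28) tends to zero. At large $\gamma$, **the condition $|k|\le K_*$ is therefore necessary and sufficient, except possibly for a single value of $|k|$ within $\gamma^{-1/18+o(1)}$ of $K_*$.**

Although a physical concentration is rational, Eqs. (24)–(28) hold uniformly on compact intervals of $x$. The condition for a given $k$ involves only the distances $\|jx\|$ with $j<2k$.

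**Case 3: $x$ chosen at random.** Let $x$ be uniformly distributed in a closed interval contained in $(0,1)$, and put $A=c/2X$. We show that

$$\lim_{\gamma\to\infty}{\rm Prob}\big(k_{\max}<zA^{1/3}\big)=\frac{8z^3}{\pi^2},\qquad 0<z^3<\frac{27}{32}.\tag{32}$$

Since $A/\sqrt\gamma$ is continuous in $x$, it suffices to treat short subintervals on which $A$ varies by a factor arbitrarily close to 1. Take an integer $k\sim zA^{1/3}$. Then $\varepsilon(k)\to0$, and only distances $\|jx\|=O(k^2/c)\to0$ can violate the first condition in Eq. (25). Up to factors tending to 1 in the widths, the plane wave $k$ thus fails to be an yrast state on the intervals

$$\Big|x-\frac pj\Big|<\frac{2k-j}{2A},\qquad j<2k,\quad\gcd(p,j)=1 .$$

Distinct centres with denominators $j$ and $j'$ are at least $1/jj'$ apart. Moreover, $jj'(4k-j-j')/2\le32k^3/27$, which is less than $A$. The intervals are therefore disjoint. Reduced fractions with denominator at most $J$ are asymptotically equidistributed with density $3J^2/\pi^2$. The covered proportion is accordingly

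$$\frac{6}{\pi^2A}\int_0^{2k}j(2k-j)\,dj=\frac{8k^3}{\pi^2A}$$

to leading order, which proves Eq. (32). The stated range includes the median, at which $k_{\max}\sim(\pi^2c/32X)^{1/3}$.

## IV. Persistent currents and branch crossings

We now compare these results with the perturbative theory. Let $(n_A,n_B)=(\mu,\nu)$ and $k=\nu-\mu$. For small changes $\eta_s$ and $\varphi_s$ of the densities and phases, the second-order change of $\mathcal E-\Omega l$ is

$$\sum_sx_s\Big\langle\tfrac14\eta_s'^2+\varphi_s'^2+(2n_s-\Omega)\eta_s\varphi_s'\Big\rangle+W.$$

Completing the square and using $\langle\eta_s'^2\rangle\ge\langle\eta_s^2\rangle$ leads to the matrix

$$Q(\Omega)=2\Gamma+1-{\rm diag}\big[(\Omega-2\mu)^2,(\Omega-2\nu)^2\big].\tag{33}$$

If $Q$ is positive definite, the plane wave is a nondegenerate local minimum, up to constant phases. If $Q$ has a negative eigenvalue, it is not a local minimum. The stability inequalities of Ref. [7] state that $Q(0)>0$, and the quartic of that paper is $\det Q(\Omega)$.

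For $k^2<1+c^2$, the matrix $Q(\mu+\nu)=2\Gamma+1-k^2$ is positive definite. The quartic is negative at $\Omega=2\mu\pm\sqrt{1+2x_A\gamma_{AA}}$, which lie on either side of $\mu+\nu$. It therefore has four distinct real roots and a positive discriminant. The discriminant criterion thus admits every $|k|<\sqrt{1+c^2}$, a range of order $\gamma^{1/2}$. By Eq. (20), it fails at strong coupling for every concentration.

The correct condition for persistent currents follows from a compactness argument. A sequence of states with bounded energy has a subsequence converging uniformly and weakly in $H^1$. Along it, $W$ and $l$ converge and the kinetic energy is lower semicontinuous. The convergence is strong if the energies tend to that of the limit. In particular, yrast states exist.

Suppose that $|k|<K$ and $Q(0)>0$, and let $l_0=\mu+kx$. If $\bar E_0(l)\le\bar E_0(l_0)$ along a sequence $l\to l_0$ with $l\ne l_0$, the corresponding yrast states converge strongly along a subsequence. Their limit is the unique yrast state at $l_0$, namely the plane wave. This contradicts its being a strict local minimum of $\mathcal E$. Hence **the yrast spectrum has a strict local minimum at $l_0$ whenever $|k|<K$ and $Q(0)>0$.** If instead an yrast plane wave has a negative eigenvalue of $Q(0)$, nearby states have lower energy and $l_0$ is not a local minimum.

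We can now count these minima. We have $Q(0)>0$ when both $2|\mu|$ and $2|\nu|$ are below $\sqrt{1+c^2}$, while $Q(0)$ has a negative eigenvalue when both are above it. Each $|k|<K$ therefore contributes $c+O(|k|+1)$ values of $\mu$. For irrational $x$, the number of local minima at plane-wave yrast states is asymptotic to $2ck_{\max}$. For almost every $x$ this is $\gamma^{2/3+o(1)}$.

By contrast, of order $\gamma$ plane waves satisfy $Q(0)>0$, and for irrational $x$ each is the only plane wave at its angular momentum. The assumption of Ref. [7] that such states are yrast states thus holds for only a fraction $\gamma^{-1/3+o(1)}$ of them.

Finally, we determine how the plane wave becomes an yrast state. Suppose that $V_k$ is finite and

$$V_k\ge2k+2+\max(k,2/x_0).\tag{34}$$

By Eq. (20), this inequality holds for all $k\ge2/X$. It also holds near each asymptote in Eq. (29). Equation (19) then gives $c_k>k$, so $Q(\mu+\nu)>0$ for $\gamma$ near $\gamma_k$. A fixed neighbourhood of the plane wave thus contains no lower state with the same angular momentum.

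As $\gamma$ increases to $\gamma_k$, the yrast states remain outside this neighbourhood, and a subsequence converges strongly to a different yrast state at $\gamma_k$. The transition is therefore discontinuous. This establishes, under condition (34), the branch-crossing mechanism observed numerically in Ref. [9].

## V. Concluding remarks

We have derived critical conditions for plane-wave yrast states of a miscible mixture without assuming that local minima are global or that transitions are continuous. At strong coupling, the yrast spectrum is the lower envelope of soliton branches attached to the plane waves, Eq. (24). The critical sound speed is given by the arithmetic expression $V_k^*$, Eq. (25). For almost every concentration, the critical coupling grows as $k^{6+o(1)}$, whereas the discriminant criterion is met at a coupling of order $k^2$.

The sharp formulas are asymptotic, and we have not evaluated the constant in their error terms. Equations (18) and (19) are fully explicit, but leave a wide gap for small $k$ away from the asymptotes. The exact critical curves in that region still require a numerical solution. All of the results concern the mean-field theory.

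## Appendix

Here we prove Eqs. (21) and (22). Let $t=|\delta|>0$, the case $t=0$ being trivial. Let $t_0$ be a small constant depending only on the lower bounds for $x_0$ and $g$.

**Lower bound.** Equation (21) is trivial for $t\ge t_0$ if $C$ is large, and also when $G>ct$. We therefore assume $t<t_0$ and $G\le ct$. Put $\zeta=\max_s\sup|\eta_s|$.

With $r=|\psi_s|$, Eq. (5) gives $G\ge x_sc\langle|r'||1-r^2|\rangle$. By Eq. (11), $\zeta$ can be made as small as we wish by reducing $t_0$; in particular, $\zeta\le\frac14$. Neither component has a zero. Equation (10) with $v=c\min r$ shows that $l_s$ differs from the winding number by at most $Ct<\frac12$, so the winding number is $n_s$. Summing Eq. (10) over the species, we obtain for any $v\ge0$

$$G\ge vt+\sum_sx_s\Big\langle\frac{\eta_s'^2-v^2\eta_s^2}{4\rho_s}\Big\rangle+W.\tag{A1}$$

We first bound $\zeta$ by choosing $v^2=c^2(1-2\zeta)$. Then $c^2-v^2/\rho_s\ge c^2\zeta$, and

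$$G\ge ct(1-2\zeta)+\sum_sx_s\Big\langle\frac{\eta_s'^2}{5}+\frac{c^2\zeta\eta_s^2}{4}\Big\rangle\ge ct(1-2\zeta)+\frac{x_0c\,\zeta^{5/2}}{2\pi\sqrt5}.$$

In the last step we applied Eq. (11) to the function $|\eta_s|$ that ranges from 0 to $\zeta$. Since $G\le ct$, it follows that

$$\zeta\le Ct^{2/3}.\tag{A2}$$

Next we write $\eta_s=u_sf+u_s^+h$, where $(\sqrt{x_s}\,u_s^+)$ is a unit eigenvector for $\lambda_+$. The functions $f$ and $h$ have zero mean and satisfy $f^2+h^2=\sum_sx_s\eta_s^2\le\zeta^2$. Also,

$$W\ge\frac{c^2}{4}\langle f^2+(1+g)h^2\rangle .$$

From the identity $\eta^2/(1+\eta)=\eta^2-\eta^3+\eta^4/(1+\eta)$,

$$\begin{aligned}\sum_sx_s\frac{\eta_s^2}{\rho_s}&\le f^2+h^2-\sigma f^3+C\big(f^2|h|+\zeta h^2+f^4\big)\\&\le f^2+(1+g)h^2+\sigma_1|f|^3,\qquad\sigma_1=\sigma+Ct^{2/3}.\end{aligned}$$

The second line uses $Cf^2|h|\le gh^2/2+C'f^4$, the smallness of $\zeta$, and Eq. (A2).

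Let $a=\max|f|\le\zeta$, and now choose $v^2=c^2(1-\sigma_1a)$ in Eq. (A1). The terms in $h$ are nonnegative and can be dropped, leaving

$$\begin{aligned}G&\ge vt+\frac14\Big\langle\frac{f'^2}{1+\zeta}+c^2\sigma_1f^2(a-|f|)\Big\rangle\\&\ge ct\sqrt{1-\sigma_1a}+\frac{2c}{15\pi}\sqrt{\frac{\sigma_1}{1+\zeta}}\;a^{5/2}.\end{aligned}$$

Here we used Eq. (11) for $|f|$ and $\int_0^ay\sqrt{a-y}\,dy=4a^{5/2}/15$. By Eq. (A2),

$$\frac Gc\ge t-\frac{t\sigma_1a}{2}+\frac{2\sqrt{\sigma_1}}{15\pi}a^{5/2}-Ct^{7/3}.$$

The right-hand side is smallest at $a^{3/2}=3\pi t\sqrt{\sigma_1}/2$, which gives

$$\frac Gc\ge t\Big[1-\frac3{10}\Big(\frac{3\pi}2\Big)^{2/3}\sigma_1^{4/3}t^{2/3}-Ct^{4/3}\Big].$$

Since $\sigma_1^{4/3}\le\sigma^{4/3}+Ct^{2/3}$ and $w(t)=t[1-bt^{2/3}+O(t^{4/3})]$, Eq. (21) follows.

**Upper bound.** Define $y=(3\pi\sigma^2t/2)^{2/3}$ and $\omega=c\sqrt y/2$, so that $bt^{2/3}=3y/10$. Let $\omega_0$ be a large constant. If $t\ge t_0$, then $bt^{2/3}\le Ct^{4/3}$. If $\omega\le\omega_0$, then $bt^{2/3}\le C/c^2$. In either case Eq. (17) already implies Eq. (22).

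In the remaining case $\sigma>0$, and we set

$$f_0=-a\,{\rm sech}^2\omega\theta,\qquad a=y/\sigma\le Ct^{2/3}.$$

The integrals of $f_0^2$, $f_0'^2$ and $\sigma f_0^3$ over the real line, divided by $2\pi$, are respectively

$$\frac{2t}{c},\qquad\frac{c^2y}{5}\cdot\frac{2t}{c},\qquad-\frac{4y}{5}\cdot\frac{2t}c.\tag{A3}$$

We restrict $f_0$ to $[-\pi,\pi]$, where it defines a periodic $H^1$ function, and subtract its mean, which is $O(a/\omega)$. We then rescale it to obtain a function $f$ with $\langle f^2\rangle=2t/c$ exactly. These operations change each quantity in Eq. (A3) by a relative amount $O(1/\omega)$. Since $\sup|f|\le Ca$ is small, the state (14) with $|\beta|=c/2$ is admissible, and Eq. (15) gives

$$\mathcal E[\chi]\le ct\Big[1+\frac y{10}-\frac{2y}{5}+Cy\Big(a+\frac1\omega\Big)\Big].$$

Finally, $ya\le Ct^{4/3}$, $y/\omega\le C/c$ and $t(1-3y/10)\le w(t)$. This proves Eq. (22).
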